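\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\title[The resolvent lower bound at trapping energies]
{An elementary proof of the resolvent lower bound\\ at trapping energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Resolvent estimates, semiclassical Schr\"odinger operators,
trapped trajectories, quasimodes}
\subjclass[2020]{35J10, 35P05, 47A10, 81Q20}

\begin{document}

\begin{abstract}
Bony, Burq and Ramond showed that the cutoff resolvent of a semiclassical
Schr\"odinger operator reaches the size $h^{-1}|\ln h|$ near every trapping
energy. We give a short self-contained proof, based on two commutator
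identities, Gronwall's lemma and Plancherel's theorem. It uses no
pseudodifferential calculus, no Kato smoothing and no semiclassical
approximation of the propagator. It also gives an explicit constant and
applies in energy windows of size $h^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
P=-h^2\Delta+V(x)
\]
act on $L^2(\R^n)$, $n\geq1$. The potential is smooth and real, and there is
$\sigma>0$ such that
$|\partial^\alpha V(x)|\leq C_\alpha\langle x\rangle^{-\sigma-|\alpha|}$ for
every multi-index $\alpha$. Throughout, $h>0$ is small, and the constants
implied by $\lesssim$ and $O(\cdot)$ do not depend on it.

For $z>0$ and $s>1/2$, the operators
$\langle x\rangle^{-s}(P-z-i\mu)^{-1}\langle x\rangle^{-s}$ converge in norm as
$\mu\searrow0$, to a limit which is continuous in $z$. This is the limiting
absorption principle, and $(P-z)^{-1}$ will stand for this boundary value. The
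limit from below is its adjoint, so it obeys the same estimates.

The Hamiltonian flow of $p(x,\xi)=\xi^2+V(x)$ is given by
\begin{equation}\label{hamilton}
\dot q=2\eta,\qquad \dot\eta=-\nabla V(q).
\end{equation}
For $E_0>0$, let $K(E_0)$ be the union of the trajectories $(q(t),\eta(t))$ in
$p^{-1}(E_0)$ which are bounded for $t\in\R$. This set is compact, and we write
$\pi_xK(E_0)$ for its projection to position space. The energy $E_0$ is called
trapping when $K(E_0)$ is not empty. The other energies have a well-known
characterization.

\begin{theorem}\label{nontrapping}
An energy $E_0>0$ is non-trapping if and only if there is $\varepsilon>0$ such
that, for each $s>1/2$,
\[
\sup_{|z-E_0|\leq\varepsilon}
\big\|\langle x\rangle^{-s}(P-z)^{-1}\langle x\rangle^{-s}\big\|
\lesssim h^{-1}.
\]
\end{theorem}

Here and below $z$ is real. The estimate is due to Robert and Tamura \cite{RT}
(see also G\'erard and Martinez \cite{GM}), and the converse to Wang
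\cite{W1,W2}. Bony, Burq and Ramond \cite{BBR} found that trapping always costs
at least a logarithm. The purpose of this note is to give a simpler proof of
their result.

\begin{theorem}[\cite{BBR}]\label{main}
Let $E_0>0$. The following are equivalent.
\begin{enumerate}
\item $E_0$ is trapping.
\item Whenever $\varepsilon>0$ and $\chi\in C_0^\infty(\R^n)$ equals $1$ in a
neighborhood of $\pi_xK(E_0)$,
\begin{equation}\label{lower}
\sup_{|z-E_0|\leq\varepsilon}\big\|\chi(P-z)^{-1}\chi\big\|
\gtrsim h^{-1}|\ln h|.
\end{equation}
\end{enumerate}
\end{theorem}

The logarithm cannot be improved, since matching upper bounds hold for several
kinds of hyperbolic trapping; see Christianson \cite{Ch}, Nonnenmacher and
Zworski \cite{NZ}, and the references in \cite{BBR}.

The proof in \cite{BBR} follows Wang's strategy; a textbook account is in
\cite[\S7.1]{DZ}. It calls on three substantial results: Kato's theory of smooth
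operators, the functional calculus of pseudodifferential operators, and the
theorem of Bouzouina and Robert \cite{BR} on propagation up to the Ehrenfest
time. We need none of them. The resolvent is used only through the inequality
$\|w\|\leq\|\chi(P-z)^{-1}\chi\|\,\|(P-z)w\|$, for $w$ supported in
$\{\chi=1\}$. We test it on the Fourier transform in time of a truncated wave
packet. To control the truncation it is enough to know the mean square distance
from the packet to a classical trajectory, and this distance satisfies the same
Gronwall inequality as the distance between two classical trajectories.

Each of these devices has been used before. The commutator identities
\eqref{comm} are a form of Ehrenfest's equations. Carles and Fermanian-Kammerer
\cite[\S2.1]{CF} combine them with Gronwall's lemma to estimate the error in the
quadratic approximation of a wave packet, and Golse and Paul \cite{GP} propagate
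a mean square distance of this kind for Lipschitz forces. Cutting off in time
and applying Plancherel's theorem is the way Burq and Zworski \cite{BZ} and
Miller \cite{Mi} pass from resolvent estimates to observability. Wave packets
averaged over logarithmic times serve as quasimodes in the work of Eswarathasan
and Nonnenmacher \cite{EN}, on a closed hyperbolic orbit, and of Dyatlov and
Waters \cite{DW}, on a trajectory which escapes in one time direction. On a
general trapped trajectory the packet may return and interfere with itself,
which makes it hard to bound such an average from below at a prescribed energy.
Plancherel's theorem removes this difficulty by treating all energies at once.
What we contribute is the observation that these elementary devices, put
together, suffice for Theorem~\ref{main}.

The argument gives somewhat more at no extra cost. Fix $\lambda>0$ such that
\begin{equation}\label{lip}
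|\nabla V(x)-\nabla V(y)|\leq\tfrac12\lambda^2|x-y|,\qquad x,y\in\R^n.
\end{equation}
Then the constant in \eqref{lower} can be any number smaller than
$1/(\pi\lambda)$. With a smaller constant, \eqref{lower} holds for
$\varepsilon=Ch^{1/2}$ if $C$ is large; the range $\varepsilon\geq h^\delta$,
$\delta<1/2$, was anticipated in \cite{BBR}. As observed there, a single
half-trapped trajectory is enough: we only need $\chi$ not to vanish on the
closure of its projection. Finally, the proof produces compactly supported
quasimodes of width $h/|\ln h|$, and for this two bounded derivatives of $V$
suffice. These points are checked at the end of Section~\ref{proof}.

\section{Proof of Theorem \ref{main}}\label{proof}

If $K(E_0)$ is empty, then ii) fails for the admissible cutoff $\chi=0$, and in
fact for every $\chi$ by Theorem~\ref{nontrapping}. Assume now that $E_0$ is
trapping, and let $\varepsilon$ and $\chi$ be as in ii). We may take
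$\varepsilon<E_0$. Set
\[
M=\sup_{|z-E_0|\leq\varepsilon}\big\|\chi(P-z)^{-1}\chi\big\|,
\qquad Q=ih\partial_t-P .
\]
Choose a trajectory $(q(t),\eta(t))$ in $K(E_0)$. Then choose
$\theta\in C_0^\infty(\R^n;[0,1])$ with $\theta(0)=1$, and with support so small
that $\chi=1$ on $q(t)+\supp\theta$ for all $t$. We write $\|\cdot\|$ for the
norm of $L^2(\R^n)$, scalar or vector valued, and $\|\cdot\|_{t,x}$ for that of
$L^2(\R^{1+n})$.

\medskip
We first turn the definition of $M$ into an inequality in space-time. If
$w\in H^2(\R^n)$ is supported in $\{\chi=1\}$ and $\mu>0$, then
$w=\chi(P-z-i\mu)^{-1}\chi\,(P-z-i\mu)w$, because $P$ is local. Letting
$\mu\searrow0$, we get
\begin{equation}\label{stationary}
\|w\|\leq M\|(P-z)w\|\qquad\text{for } |z-E_0|\leq\varepsilon .
\end{equation}
Hence, for every real $z$,
\[
\|w\|^2\leq M^2\|(P-z)w\|^2+\varepsilon^{-2}\|(z-E_0)w\|^2 ,
\]
since the last term alone dominates $\|w\|^2$ when $|z-E_0|>\varepsilon$. Let
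$v\in H^1(\R;H^2(\R^n))$ have compact support in $\R\times\{\chi=1\}$. We apply
the last inequality to $w=\int e^{itz/h}v(t)\,dt$ and integrate in $z$. This
Fourier transform changes $ih\partial_t$ into $z$, so Plancherel's theorem gives
\begin{equation}\label{spacetime}
\|v\|_{t,x}\leq M\|Qv\|_{t,x}+\varepsilon^{-1}\|(ih\partial_t-E_0)v\|_{t,x}.
\end{equation}

\medskip
Next we follow a wave packet along the trajectory. Put
\[
X=x-q(t),\qquad \Xi=-ih\nabla_x-\eta(t).
\]
For a smooth function $g$, Leibniz' rule and Hamilton's equations
\eqref{hamilton} give
\begin{equation}\label{comm}
[Q,g(X)]=2ih\,(\nabla g)(X)\cdot\Xi+h^2(\Delta g)(X),
\qquad
[Q,\Xi]=-ih\big(\nabla V(x)-\nabla V(q(t))\big).
\end{equation}
In particular $[Q,X]=2ih\,\Xi$. Fix $a\in C_0^\infty(\R^n)$ with $\|a\|=1$, and
let
\[
u(t)=e^{-itP/h}u_0,\qquad
u_0(x)=h^{-n/4}e^{i\eta(0)\cdot x/h}\,a\Big(\frac{x-q(0)}{\sqrt h}\Big).
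\]
Then $Qu=0$ and $\|u(t)\|=1$. Since $u_0$ lies in $H^4$, the domain of $P^2$, we
have $u\in C(\R;H^4)\cap C^1(\R;H^2)$. At $t=0$, scaling shows that $\|Xu_0\|$
and $\|\Xi u_0\|$ are $O(\sqrt h)$, and that $\|\Xi^2u_0\|=O(h)$. Moreover
$P-E_0=\Xi^2+2\eta\cdot\Xi+V(x)-V(q)$, and $V$ is Lipschitz. Therefore, for all
$t$,
\begin{equation}\label{energy}
\|(P-E_0)u(t)\|=\|(P-E_0)u_0\|=O(\sqrt h).
\end{equation}
As the propagator is unitary, Duhamel's formula gives
$\|f(t)\|\leq\|f(0)\|+h^{-1}\int_0^t\|Qf\|\,ds$ for $t\geq0$. Taking $f=Xu$ and
$f=\Xi u$, and using \eqref{comm} and \eqref{lip}, we find
\[
\|Xu(t)\|\leq\|Xu_0\|+2\int_0^t\|\Xi u\|\,ds,
\qquad
\|\Xi u(t)\|\leq\|\Xi u_0\|+\frac{\lambda^2}{2}\int_0^t\|Xu\|\,ds .
\]
(To justify the first inequality, including $Xu\in L^2$, take $f=g_R(X)u$ with
$g_R(y)=y\,\theta(y/R)$ and let $R\to\infty$. The Jacobian matrix of $g_R$ stays
bounded and tends pointwise to the identity, while $\Delta g_R=O(1/R)$.) Thus
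$m=\lambda\|Xu\|+2\|\Xi u\|$ satisfies $m(t)\leq m(0)+\lambda\int_0^tm\,ds$.
Negative times are treated in the same way, and Gronwall's lemma yields
$m(t)\leq m(0)e^{\lambda|t|}\lesssim\sqrt h\,e^{\lambda|t|}$. Fixing
$0<\delta<1/2$, we conclude that
\begin{equation}\label{close}
\|Xu(t)\|+\|\Xi u(t)\|=O(h^\delta)
\qquad\text{uniformly for } |t|\leq T:=\frac{1-2\delta}{2\lambda}\,|\ln h| .
\end{equation}

\medskip
It remains to apply \eqref{spacetime} to
\[
v=\psi(t)\,\theta(X)\,u,\qquad
\psi(t)=T^{-1/2}\cos\Big(\frac{\pi t}{2T}\Big)\mathbf 1_{[-T,T]}(t).
\]
This function is admissible by the choice of $\theta$, and we have
$\|\psi\|_{L^2}=1$ and $\|\psi'\|_{L^2}=\pi/(2T)$. From $Qu=0$ and \eqref{comm},
\begin{align*}
v&=\psi u-\psi\,(1-\theta(X))u,\\
Qv&=ih\psi'\theta(X)u
 +\psi\,\big(2ih(\nabla\theta)(X)\cdot\Xi u+h^2(\Delta\theta)(X)u\big),\\
(ih\partial_t-E_0)v&=\psi\,\theta(X)(P-E_0)u
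 +ih\big(\psi'\theta(X)-2\psi\,\eta\cdot(\nabla\theta)(X)\big)u .
\end{align*}
We estimate the first line by $|1-\theta(X)|\lesssim|X|$ and \eqref{close}, the
second by \eqref{close}, and the third by \eqref{energy} and the boundedness of
$\eta$. This gives
\[
\|v\|_{t,x}\geq1-O(h^\delta),\qquad
\|Qv\|_{t,x}\leq\frac{\pi h}{2T}+O(h^{1+\delta}),\qquad
\|(ih\partial_t-E_0)v\|_{t,x}\leq C_0\sqrt h ,
\]
with constants independent of $\varepsilon$. Since $Th^\delta\to0$, inserting
these bounds in \eqref{spacetime} yields
\begin{equation}\label{final}
M\geq\frac{1-2\delta}{\pi\lambda}
\Big(1-\frac{C_0\sqrt h}{\varepsilon}-o(1)\Big)\frac{|\ln h|}{h},
\end{equation}
which proves \eqref{lower}. \qed

\medskip
We now check the additional statements made in the introduction. Since $\delta$
is arbitrary, \eqref{final} shows that
$\liminf_{h\to0}hM/|\ln h|\geq1/(\pi\lambda)$ for fixed $\varepsilon$. Since the
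term $o(1)$ does not depend on $\varepsilon$, it also gives \eqref{lower} for
$\varepsilon=2C_0\sqrt h$.

Suppose only that $\chi$ does not vanish on the closure $F$ of the projection of
a bounded half-trajectory of energy $E_0$. The limit set of this half-trajectory
contains a trajectory of $K(E_0)$, whose projection lies in $F$. The proof above
therefore applies to any $\widetilde\chi\in C_0^\infty(\{\chi\neq0\})$ equal to
$1$ near $F$. As $\widetilde\chi$ is the product of $\chi$ and a bounded
function, \eqref{lower} follows for $\chi$.

Lastly, \eqref{final} holds for any number $M$ satisfying \eqref{stationary}.
For each small $h$, there are thus a real $z=E_0+O(\sqrt h)$ and a nonzero
$w\in H^2(\R^n)$, supported in $\{\chi=1\}$, such that
\[
\|(P-z)w\|\lesssim\frac{h}{|\ln h|}\,\|w\| .
\]
The passage from \eqref{stationary} to \eqref{final} used neither the decay of
$V$ nor more than two of its derivatives. Such quasimodes therefore exist near
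every bounded trajectory of every real potential $V\in W^{2,\infty}(\R^n)$.

\begin{thebibliography}{99}

\bibitem{BBR}
J.-F. Bony, N. Burq and T. Ramond,
\emph{Minoration de la r\'esolvante dans le cas captif},
C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 1279--1282;
arXiv:1009.6070.

\bibitem{BR}
A. Bouzouina and D. Robert,
\emph{Uniform semiclassical estimates for the propagation of quantum
observables}, Duke Math. J. \textbf{111} (2002), 223--252.

\bibitem{BZ}
N. Burq and M. Zworski,
\emph{Geometric control in the presence of a black box},
J. Amer. Math. Soc. \textbf{17} (2004), 443--471.

\bibitem{CF}
R. Carles and C. Fermanian-Kammerer,
\emph{Nonlinear coherent states and Ehrenfest time for Schr\"odinger equation},
Comm. Math. Phys. \textbf{301} (2011), 443--472; arXiv:0912.1939.

\bibitem{Ch}
H. Christianson,
\emph{Semiclassical non-concentration near hyperbolic orbits},
J. Funct. Anal. \textbf{246} (2007), 145--195.

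\bibitem{DW}
S. Dyatlov and A. Waters,
\emph{Lower resolvent bounds and Lyapunov exponents},
Appl. Math. Res. Express (2016), 68--97; arXiv:1508.04051.

\bibitem{DZ}
S. Dyatlov and M. Zworski,
\emph{Mathematical theory of scattering resonances},
Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem{EN}
S. Eswarathasan and S. Nonnenmacher,
\emph{Strong scarring of logarithmic quasimodes},
Ann. Inst. Fourier \textbf{67} (2017), 2307--2347; arXiv:1507.08371.

\bibitem{GM}
C. G\'erard and A. Martinez,
\emph{Principe d'absorption limite pour des op\'erateurs de Schr\"odinger \`a
longue port\'ee}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988),
121--123.

\bibitem{GP}
F. Golse and T. Paul,
\emph{The Schr\"odinger equation in the mean-field and semiclassical regime},
Arch. Ration. Mech. Anal. \textbf{223} (2017), 57--94; arXiv:1510.06681.

\bibitem{Mi}
L. Miller,
\emph{Controllability cost of conservative systems: resolvent condition and
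transmutation}, J. Funct. Anal. \textbf{218} (2005), 425--444.

\bibitem{NZ}
S. Nonnenmacher and M. Zworski,
\emph{Quantum decay rates in chaotic scattering},
Acta Math. \textbf{203} (2009), 149--233.

\bibitem{RT}
D. Robert and H. Tamura,
\emph{Semiclassical estimates for resolvents and asymptotics for total
scattering cross-sections}, Ann. Inst. H. Poincar\'e Phys. Th\'eor.
\textbf{46} (1987), 415--442.

\bibitem{W1}
X. P. Wang,
\emph{Time-decay of scattering solutions and classical trajectories},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{47} (1987), 25--37.

\bibitem{W2}
X. P. Wang,
\emph{Semiclassical resolvent estimates for $N$-body Schr\"odinger operators},
J. Funct. Anal. \textbf{97} (1991), 466--483.

\end{thebibliography}

\end{document}
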